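# Matched pairs are near-optimal for experiments with network-correlated outcomes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to allocate a binary treatment when a known network governs the correlation among outcomes and the average treatment effect is estimated by the difference in means. We consider conditional autoregressions whose coefficients are nonnegative and sum to at most one. On every network, randomizing within optimally matched pairs has mean square error at most 16 times that of the best balanced design of any kind. Knowledge of the model parameters is not needed for a guarantee of this type. One pairing, computed in polynomial time from the network Laplacian $L$, is within an absolute constant of the optimum simultaneously for all covariances $f(L)$ with $f(\lambda)$ nonincreasing and $\lambda f(\lambda)$ nondecreasing. This class contains $L^{-\alpha}$ for $0\le\alpha\le1$, and the exponent is sharp: for $\alpha>1$, no polynomial-time design has such a guarantee unless NP = RP. The upper bounds follow from a new inequality between optimal transport and electrical energy, valid on every network.

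## 1 Introduction

Connected units tend to have similar outcomes, whether they are users of an online platform, households in a village or plots in a field. An experimenter who sees the connections in advance can gain precision by restricting the randomization. Basse and Airoldi (2018) proposed a model-assisted way to do this. A working model scores each allocation by its mean square error, and the experimenter randomizes among allocations that score well. Symmetry keeps the estimator unbiased if the model fails.

Their proposal leaves three problems. The search for good allocations is heuristic, so the distance from the optimum is unknown. The scores depend on parameters that are rarely known before the experiment. The resulting randomization distribution also makes Neymanian inference difficult.

Here we solve these problems, up to absolute constants, for the standard Markov models of network correlation. We also show that the first has no efficient solution for smoother models.

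### 1.1 Related work

Optimal matching before randomization is a classical device (Greevy et al., 2004), and its known optimality properties are of two kinds. (i) It is best within a restricted family: Bai (2022) shows that a matched-pair design is optimal among stratified designs. (ii) It is best against a worst case: Kallus (2018) derives it from a Lipschitz imbalance criterion, and Cytrynbaum (2026) proves that it attains the minimax rate over rough Hölder classes, for independent covariates of fixed dimension. These results do not compare matching with the best design for a given covariance. Hájek (1959) solved a sampling problem of that kind for convex correlograms on a line; Bellhouse (1977) discusses the obstacles in the plane.

For general covariances one can use rerandomization (Morgan and Rubin, 2012) or the Gram–Schmidt walk, whose benchmark is the loss of a ridge regression (Harshaw et al., 2024). Thiyageswaran et al. (2026) measure the cost of homophily by $E(z^\top L^+z)$, where $z$ is the vector of treatment signs. They optimize it together with interference and robustness terms, using a semidefinite relaxation and the Gram–Schmidt walk. Pokhilko et al. (2019) and Zhang and Kang (2022) study conditional autoregressions with model-based estimators.

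Our main tool is related to the electrostatic inequality of Onsager (1939) and to transport inequalities for Coulomb energy (Chafaï et al., 2018; Steinerberger, 2021). The constants in those inequalities depend on the underlying space. Ours uses the resistance metric and has one constant for all networks.

### 1.2 Contributions

We show that a minimum-weight matching determines the optimal mean square error within a factor of 16 (Theorem 1). To our knowledge, this is the first constant-factor guarantee for the difference in means, against all balanced designs, that holds on arbitrary networks. We then construct a single design that adapts to a nonparametric family of covariances (Theorem 2), and prove that its range of smoothness exponents cannot be extended (Theorem 3). A corollary covers blocks and several treatments. All bounds hold in finite samples, with no conditions on degrees or geometry.

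## 2 Analytical insights for comparing allocations

We first express the mean square error as a quadratic form. For Markov models, this form is the energy of an electrical current.

### 2.1 Causal inference setup

There are $N$ units, with $N$ even, and no interference. Unit $i$ has potential outcomes $Y_i(0),Y_i(1)$ and treatment $Z_i\in\{0,1\}$. Put $z_i=2Z_i-1$. A *balanced design* $\mathcal D$ is any distribution on
$$\mathcal Z^b=\Big\{z\in\{-1,1\}^N:\sum_i z_i=0\Big\}.$$
Let $\tau$ be the average treatment effect in the population of $N$ units, and $\hat\tau$ the difference in means. With $\bar Y_i=\{Y_i(0)+Y_i(1)\}/2$,
$$\hat\tau-\tau=\frac2N\sum_i z_i\bar Y_i .$$

The working model gives $\bar Y$ a constant mean and covariance $\Sigma+\operatorname{diag}(\gamma_i^2)$. It need not be Gaussian, and effects need not be additive. Averaging over the model and the design,
$$\operatorname{mse}(\mathcal D)=\frac4{N^2}\Big\{r(\mathcal D,\Sigma)+\sum_i\gamma_i^2\Big\},\qquad r(\mathcal D,\Sigma)=E_{\mathcal D}(z^\top\Sigma z).$$
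We call $r$ the *risk*. Its minimum over balanced designs is
$$r^*(\Sigma)=\min_{z\in\mathcal Z^b}z^\top\Sigma z .$$
A bound on $r/r^*$ implies the same bound on the ratio of mean square errors, whatever the $\gamma_i$.

### 2.2 The resistance model

Consider a finite connected network with symmetric weights $w_{ij}\ge0$ and Laplacian $L$. A *contrast* is a vector whose entries sum to zero. The energy of a contrast $q$ and the effective resistance between nodes $i$ and $j$ are
$$\mathcal E(q)=q^\top L^+q,\qquad R_{ij}=\mathcal E(e_i-e_j),$$
where $L^+$ is the pseudoinverse.

**Definition 1.** A covariance $\Sigma$ follows a *resistance model* if there is a network whose nodes include the units and for which $q^\top\Sigma q=\mathcal E(q)$ for every contrast $q$ on the units.

The main example is $\Sigma=Q^{-1}$, where $Q$ is positive definite with nonpositive off-diagonal entries and nonnegative row sums. Take $w_{ij}=-Q_{ij}$, and join each unit $i$ to one extra *ground* node with weight $\sum_jQ_{ij}$. These are the conditional autoregressions (Besag, 1974) in which the coefficients for regressing each outcome on the others are nonnegative and sum to at most one.

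The definition also covers the intrinsic autoregression $\Sigma=L^+$ used by Besag et al. (1991), and Brownian motion on a line or tree. It continues to hold when only some nodes take part in the experiment.

### 2.3 Interpretation of the mean square error

Suppose each treated unit injects one unit of current and each control withdraws one. Under a resistance model, the risk of this allocation is the energy dissipated.

Now partition the units into a set $M$ of pairs, and treat one member of each pair, chosen by independent fair coins. We also write $M$ for this design. Cross terms average to zero, so
$$r(M,\Sigma)=\sum_{\{i,j\}\in M}R_{ij}.\tag{1}$$
The gain can be large. On a path with unit weights, complete randomization has risk $N(N+1)/6$, while pairing neighbors has risk $N/2$.

A general design can also make the currents of different pairs cancel. Theorem 1 shows that such cancellation saves at most a constant factor.

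### 2.4 More general models of network-correlated outcomes

For a network on the units themselves, a spectral model takes $\Sigma=f(L)$. Only the values of $f$ at positive eigenvalues affect a balanced design. We call $f:(0,\infty)\to(0,\infty)$ *admissible* if $f(\lambda)$ is nonincreasing and $\lambda f(\lambda)$ is nondecreasing. Examples are the graph Matérn models $f(\lambda)=(\lambda+s)^{-\alpha}$, with $s\ge0$ and $0\le\alpha\le1$.

The normal-sum model of Basse and Airoldi is of a different type. It has $\Sigma=\sigma^2A^2$, where $A$ is the adjacency matrix with ones on the diagonal. We treat it in Theorem 3.

## 3 Methodology and theory

Section 3.1 defines two designs, Section 3.2 covers inference, and Section 3.3 states the guarantees.

### 3.1 Model-assisted pairing strategies

If $\Sigma$ is known, let $M_\Sigma$ minimize (1). This is a minimum-weight perfect matching, computable in polynomial time (Edmonds, 1965).

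The second strategy uses only a connected network on the units and a fixed positive diagonal matrix $K$. It targets the whole family
$$\Sigma_t=(L+tK)^{-1}\quad(t>0),\qquad \Sigma_0=L^+ .$$
The choice $K=I$ serves for spectral models. The degree matrix serves for the usual proper autoregression with unknown correlation parameter.

Put $g_t(i)=(\Sigma_t)_{ii}$ for $t>0$ and $g_0(i)=\infty$, and define
$$\rho_t(i,j)=\min\{R_{ij},\,g_t(i)+g_t(j)\}.$$
Let $c(t)$ be the minimum $\rho_t$-cost of a pairing of all units. Set $t_0=\max_iL_{ii}/K_{ii}$, and let $J\ge1$ be the least integer with $4^Jc(t_0)\ge c(0)$. For $1\le k<J$, let $t_k$ be the largest point of the grid $\{t_0(32/33)^j:j\ge0\}$ with $c(t_k)\ge4^kc(t_0)$. Set $t_J=0$.

Start with every unit free. For $k=0,\dots,J$:

1. Find a pairing of the free units with minimum $\rho_{t_k}$-cost.
2. Fix each of its pairs that satisfies $R_{ij}\le g_{t_k}(i)+g_{t_k}(j)$. Leave the other units free.

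The last stage fixes all remaining pairs. Call the result $M^K$. The use of geometrically increasing costs to serve many objectives at once is borrowed from network design (Goel and Post, 2012).

### 3.2 Inference

Both strategies are ordinary paired experiments, so standard randomization theory applies whether or not the model holds (Imai, 2008). The estimator $\hat\tau$ is design unbiased. The sample variance of the treated-minus-control differences, divided by $N/2$, is conservative for its variance and is unbiased under additive effects. Exact Fisher tests require only independent sign flips.

Misspecification has a bounded cost. For any fixed outcomes, with $m$ the mean of the $\bar Y_i$,
$$\sum_{\{i,j\}\in M}(\bar Y_i-\bar Y_j)^2\le2\sum_i(\bar Y_i-m)^2 .$$
The variance is therefore at most twice that of complete randomization.

### 3.3 Theory

We state the main result first. Proofs are in the supplement.

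**Theorem 1.** *For every resistance model,*
$$r^*(\Sigma)\le r(M_\Sigma,\Sigma)\le4\sqrt{15}\;r^*(\Sigma)<16\,r^*(\Sigma).$$

The constant cannot be less than 2. On a cycle with unit weights, alternating treatments has risk $N/4$, and every pairing has risk at least $(N-1)/2$.

**Theorem 2.** *For every connected network on the units and every positive diagonal $K$, the following hold.*

*(i) If $\Sigma=\int_{[0,\infty)}\Sigma_t\,\nu(dt)$ for a nonnegative measure $\nu$, then $r(M^K,\Sigma)\le256\,r^*(\Sigma)$.*

*(ii) If $\Sigma=f(L)$ with $f$ admissible, then $r(M^I,\Sigma)\le1024\,r^*(\Sigma)$.*

*For rational $L$ and $K$, the pairing $M^K$ is computable in polynomial time.*

The benchmark $r^*(\Sigma)$ is attained by a designer who knows $\Sigma$ and has unlimited computation. The pairing has neither advantage, yet attains the same rate along every sequence of networks. In both theorems, if the true covariance lies between $c_1\Sigma$ and $c_2\Sigma$ on contrasts, the guarantee holds with an extra factor $c_2/c_1$.

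Smoother models admit no such result.

**Theorem 3.** *Suppose NP $\ne$ RP. Consider balanced designs that can be sampled in polynomial time, given the network.*

*(i) Fix $\alpha>1$, $0\le\delta<\min(\alpha,2)-1$ and $C>0$. No such design satisfies $r(\mathcal D,L^{-\alpha})\le CN^\delta r^*(L^{-\alpha})$ on all connected weighted networks.*

*(ii) Under the normal-sum model, no such design has risk within a finite factor of $r^*(\sigma^2A^2)$ on all graphs, even if the factor depends on $N$.*

Thus, for $\Sigma=L^{-\alpha}$ with $\alpha\ge0$, constant-factor optimal design is tractable exactly when $\alpha\le1$, assuming NP $\neq$ RP.

The comparison in Theorem 1 extends from pairs to blocks.

**Corollary 1.** *Let $k\ge2$ divide $N$, and let $\Sigma$ follow a resistance model. Consider designs that treat exactly $N/k$ units, each with probability $1/k$, and put*
$$r_k=E\{(Z-\mathbf 1/k)^\top\Sigma(Z-\mathbf 1/k)\}.$$
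*There is a partition into blocks of size $k$ such that treating one uniformly chosen unit per block, independently, minimizes $r_k$ within a factor of 32.*

Under additive effects, the mean square error is proportional to $r_k$ plus a nonnegative term that does not depend on the design. For $k$ arms of equal size, the same holds for the average error over pairwise comparisons, with $Z$ the indicator of a uniformly chosen arm. Some randomized complete block design is therefore within a factor of 32 of optimal, for any number of arms.

The upper bounds rest on one inequality. For a contrast $q$, define the transport cost
$$W(q)=\min\Big\{\sum_{i,j}y_{ij}R_{ij}:\ y_{ij}\ge0,\ \sum_j(y_{ij}-y_{ji})=q_i\text{ for all }i\Big\}.$$

**Theorem 4.** *On every finite connected network, every integer-valued contrast $q$ satisfies*
$$W(q)\le4\sqrt{15}\;\mathcal E(q).$$

Integrality is essential, because $W$ scales linearly in $q$ and $\mathcal E$ quadratically.

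## 4 Discussion

For Markov models of network correlation, the feature to match on is effective resistance. After optimal pairing, no other balanced design can reduce the error by more than a constant factor. Unknown parameters cost only another constant, and inference is that of a paired experiment.

The constants are worst-case bounds, and those in Theorem 2 are large enough that it is best read as a statement about rates. The best constant in Theorem 1 lies between 2 and $4\sqrt{15}$, and we have not determined it. For $k>2$, Corollary 1 proves that good blocks exist but does not give an efficient way to find them.

We have fixed the difference-in-means estimator, used a constant working mean and excluded interference. Model-based estimators can do better when the model is correct, and our comparisons do not cover them.

# Supplementary material

Section A proves the transport inequality. Section B derives the guarantees for the designs, and Section C proves the hardness results.

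## A The transport inequality

### A.1 Elements of electrical networks

Let $V$ be the node set. Write $q(S)=\sum_{i\in S}q_i$, and write $q_S$ for the restriction of $q$ to $S$, extended by zero when needed. Sums over $e$ range over unordered pairs with $w_e>0$.

A flow $\varphi$ is an antisymmetric function on the edges. Its divergence at $i$ is $\sum_j\varphi_{ij}$, and its energy is $\sum_e\varphi_e^2/w_e$. The *potential* of a contrast $q$ is $v=L^+q$, and its *current* is the flow $w_{ij}(v_i-v_j)$. We use these standard facts (Lyons and Peres, 2016, Chapter 2).

* **Thomson's principle.** The current minimizes energy among flows with divergence $q$, and its energy is $\mathcal E(q)=q^\top v$.
* **Resistance.** $R$ is a metric, and deleting edges cannot decrease it.
* **Elimination.** For a node $k$, put $d=\sum_jw_{kj}$ and $p_j=w_{kj}/d$. Delete $k$ and replace each $w_{jl}$ by $w_{jl}+dp_jp_l$. For contrasts vanishing at $k$, the energy and the remaining potential differences are unchanged, and $v_k=\sum_jp_jv_j$.

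The cost $W$ is a norm on contrasts. For integer $q$, some optimal plan is integer and moves mass directly from positive to negative entries. This follows from the triangle inequality and the integrality of transportation problems.

Put $\Lambda=\sum_ew_eR_e^2$. If $\varphi$ is the current of $q$, then Cauchy–Schwarz gives
$$W(q)\le\sum_e|\varphi_e|R_e\le\{\Lambda\,\mathcal E(q)\}^{1/2}.\tag{2}$$

Write $\operatorname{osc}v=\max v-\min v$. For every contrast $q$ and vector $v$,
$$q^\top v=\int_{\min v}^{\max v}q(\{v>s\})\,ds,\qquad |q^\top v|\le\tfrac12\|q\|_1\operatorname{osc}v.\tag{3}$$

### A.2 Two lemmas

**Lemma 1.** *If $q$ is an integer contrast with potential $v$, then $\operatorname{osc}v\le\mathcal E(q)$.*

*Proof.* Let $\min v\le s<\max v$ and $S=\{v>s\}$. By connectivity,
$$q(S)=\sum_{i\in S,\,j\notin S}w_{ij}(v_i-v_j)>0.$$
Hence $q(S)\ge1$. Apply (3). ∎

**Lemma 2.** *For every tree $T$ on the node set $V$, whose edges need not belong to the network, $\Lambda\le2\sum_{\{i,j\}\in T}R_{ij}$.*

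*Proof.* We induct on $|V|$, the case $|V|=1$ being trivial. Eliminate a leaf $k$ of $T$. Let $\Lambda'$ be the value for the reduced network, and put $a=1/d$. If $I,I'$ are independent with law $p$, then
$$a(\Lambda-\Lambda')=E R_{kI}^2-\tfrac12E R_{II'}^2 .$$

Put $x_i=(L^+)^{1/2}e_i$, so that $R_{ij}=\|x_i-x_j\|^2$. Let $\bar x=Ex_I$. Since $Le_k=d(e_k-p)$, we have $x_k-\bar x=aL^{1/2}e_k$. This vector has squared norm $a$ and is orthogonal to $x_j-x_l$ for all $j,l\ne k$. With $\eta_j=x_j-\bar x$, it follows that
$$R_{kj}=a+\|\eta_j\|^2\qquad(j\ne k).\tag{4}$$

Let $m=E\|\eta_I\|^2$. Using $E\eta_I=0$,
$$ER_{kI}^2=a^2+2am+E\|\eta_I\|^4,$$
$$\tfrac12ER_{II'}^2=E\|\eta_I\|^4+m^2+2E\langle\eta_I,\eta_{I'}\rangle^2 .$$
Subtracting,
$$\Lambda-\Lambda'\le\frac{a^2+2am-m^2}{a}=2a-\frac{(m-a)^2}{a}\le2a .$$
By (4), $a\le R_{kj}$ for the neighbor $j$ of $k$ in $T$. Apply the induction hypothesis to $T$ with $k$ removed. ∎

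### A.3 Proof of Theorem 4

If the current crosses every cut strongly, Lemma 2 will control $\Lambda$. Otherwise we split the problem along a weak cut. Repeated splitting must lose nothing, so we prove a stronger statement that allows a small external current $b$.

**Proposition 1.** *Let $C=4\sqrt{15}$. For every integer contrast $q$ and every real contrast $b$ with $\|b\|_1\le1/2$,*
$$W(q)\le C\{\mathcal E(q+b)-\mathcal E(b)\}.\tag{5}$$

Theorem 4 is the case $b=0$.

*Proof.* Let $v$ be the potential of $q$, and put
$$D=\mathcal E(q+b)-\mathcal E(b)=\mathcal E(q)+2b^\top v .$$
By (3) and Lemma 1, $|b^\top v|\le\mathcal E(q)/4$. Therefore
$$\mathcal E(q)\le2D.\tag{6}$$

Let $u$ and $\varphi$ be the potential and current of $q+b$, and write
$$\Phi(S)=\sum_{i\in S,\,j\notin S}|\varphi_{ij}|.$$
We induct on $|V|$, over all networks and all $q,b$. The case $|V|=1$ is trivial.

**Case 1: $q_k=0$ for some node $k$.** Eliminate $k$, and replace each remaining $b_j$ by $b_j+p_jb_k$. The new vector is a contrast with no larger $\ell_1$ norm. Both $\mathcal E(q)$ and $b^\top v$ are unchanged, so $D$ is unchanged. Resistances are preserved, so any transport plan in the reduced network has the same cost in the original one. The induction hypothesis gives (5).

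**Case 2: some nonempty proper subset $S$ has $\Phi(S)+\|b_S\|_1\le1/2$.** Each component of the subnetwork induced on $S$ inherits this property, so we may assume that this subnetwork is connected. Write $\mathcal E_S$ and $W_S$ for its energy and transport cost. Define
$$b'_i=b_i-\sum_{j\notin S}\varphi_{ij}\qquad(i\in S).$$
Then $\|b'\|_1\le1/2$, and the restriction of $\varphi$ to the edges inside $S$ has divergence $q_S+b'$. In particular $q(S)=-b'(S)$. This is an integer of absolute value at most $1/2$, so $q(S)=b'(S)=0$.

The restricted flow comes from the potential $u_S$. It is therefore the current of $q_S+b'$ in the subnetwork. Replace it by the current of $b'$ in the subnetwork, and leave $\varphi$ unchanged elsewhere. The new flow has divergence $q-q_S+b$. Thomson's principle gives
$$\mathcal E(q-q_S+b)\le\mathcal E(q+b)-\{\mathcal E_S(q_S+b')-\mathcal E_S(b')\}.\tag{7}$$

Resistances in the subnetwork are at least those in the whole network. By induction,
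$$W(q_S)\le W_S(q_S)\le C\{\mathcal E_S(q_S+b')-\mathcal E_S(b')\}.$$
The integer contrast $q-q_S$ vanishes on $S$, so Case 1 gives
$$W(q-q_S)\le C\{\mathcal E(q-q_S+b)-\mathcal E(b)\}.$$
Adding these inequalities and using (7) proves (5).

**Case 3: every nonempty proper subset $S$ has $\Phi(S)+\|b_S\|_1>1/2$.** Sum this inequality over the parts of any partition of $V$ into $m\ge2$ sets. Each edge between parts is counted twice, and $\|b\|_1\le1/2$. Hence
$$\sum_{e\text{ between parts}}|\varphi_e|>\frac{m-1}4.\tag{8}$$

We first bound $\Lambda$. Let $m(s)$ be the number of components of the graph that joins $i$ and $j$ when $R_{ij}\le s$. By Kruskal's algorithm, a minimum spanning tree in the metric $R$ has length $\int_0^\infty\{m(s)-1\}\,ds$. Edges between these components have $R_e>s$, so (8) bounds this length by
$$4\int_0^\infty\sum_{e:R_e>s}|\varphi_e|\,ds=4\sum_e|\varphi_e|R_e .$$
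Lemma 2 and (2) now give $\Lambda\le8\{\Lambda\,\mathcal E(q+b)\}^{1/2}$, that is,
$$\Lambda\le64\,\mathcal E(q+b).\tag{9}$$

Next we bound $\mathcal E(q+b)$. Let $S=\{u>s\}$, with $\min u\le s<\max u$. All current on the boundary of $S$ flows outward. By (8) with $m=2$,
$$q(S)+b(S)=\Phi(S)>\tfrac14 .$$
As $b$ is a contrast, $|b(S)|\le1/4$. So $q(S)>0$, and hence $q(S)\ge1$.

By (3), $q^\top u\ge\operatorname{osc}u$, and therefore $b^\top u\le q^\top u/4$. Also
$$q^\top u=\mathcal E(q)+b^\top v=\tfrac12\{\mathcal E(q)+D\}.$$
Together with (6), these give
$$\mathcal E(q+b)=(q+b)^\top u\le\tfrac58\{\mathcal E(q)+D\}\le\tfrac{15}8D.\tag{10}$$

Combining (2), (6), (9) and (10),
$$W(q)^2\le\Lambda\,\mathcal E(q)\le64\cdot\tfrac{15}8D\cdot2D=240D^2 .$$
This is (5). ∎

## B Guarantees for the designs

### B.1 Proof of Theorem 1

The first inequality holds because $M_\Sigma$ is a balanced design. For the second, let $z$ attain $r^*(\Sigma)$, and extend it by zero to any extra nodes. An optimal integer plan for $z$ pairs each treated unit with a control. By (1) and Theorem 4,
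$$r(M_\Sigma,\Sigma)\le W(z)\le4\sqrt{15}\,\mathcal E(z)=4\sqrt{15}\,r^*(\Sigma).\qquad∎$$

### B.2 Proof of Theorem 2

**Comparison of metrics.** For $t>0$, join each unit $i$ to a ground node with weight $tK_{ii}$. In this network, $g_t(i)$ is the resistance from $i$ to the ground. The resistance between two units is
$$R^t_{ij}=(e_i-e_j)^\top\Sigma_t(e_i-e_j)\le R_{ij}.$$
The triangle inequality gives $|g_t(i)-g_t(j)|\le R_{ij}$, which implies that $\rho_t$ is a metric. We claim that
$$R^t_{ij}\le\rho_t(i,j)\le2R^t_{ij}.\tag{11}$$

The first inequality follows from the triangle inequality through the ground. For the second, eliminate the set $O$ of all units other than $i$ and $j$. The resulting weight between $i$ and $j$ is
$$\omega_t=w_{ij}+w_{iO}(L_{OO}+tK_{OO})^{-1}w_{Oj}.$$
The inverse $G$ in this formula is entrywise nonnegative, with derivative $-GK_{OO}G$. Hence $\omega_t\le\omega_0=1/R_{ij}$.

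Let $a_i,a_j$ be the resulting weights to the ground. Then $a_i\le1/g_t(i)$ and $a_j\le1/g_t(j)$, so
$$\frac1{R^t_{ij}}=\omega_t+\frac1{1/a_i+1/a_j}\le\frac1{R_{ij}}+\frac1{g_t(i)+g_t(j)}\le\frac2{\rho_t(i,j)} .$$
This proves (11), which also holds at $t=0$ with $R^0=R$.

**The thresholds.** The functions $g_t$, $\rho_t$ and $c(t)$ are nonincreasing in $t$. For $\theta\ge1$, we have $\Sigma_{t/\theta}\preceq\theta\Sigma_t$, so $c(t/\theta)\le\theta c(t)$. Also $g_t(i)\ge1/(t\operatorname{tr}K)$, so $c(t)=c(0)$ once $t\le2/(\operatorname{tr}K\cdot\max R_{ij})$.

The thresholds therefore exist, and only polynomially many grid points and stages are needed. Writing $c_0=c(t_0)$, they satisfy
$$c(t_k)\le\tfrac{33}{32}4^kc_0\quad(k\le J),\qquad c(t_k)\ge4^kc_0\quad(k<J).\tag{12}$$

**The stages.** Let $T_k$ be the total $R$-cost of the pairs fixed through stage $k$. Let $P_k$ be the sum of $g_{t_k}$ over the units still free. Put $S_k=T_k+P_k$, so that $S_0=c_0$.

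For $k\ge1$, superimpose the pairs fixed before stage $k$ on a $\rho_{t_k}$-optimal pairing of all units. The union consists of cycles and paths, and the endpoints of the paths are exactly the free units. Pairing the two ends of each path has $\rho_{t_k}$-cost at most $c(t_k)+T_{k-1}$. The pairing chosen at stage $k$ has cost $T_k-T_{k-1}+P_k$ and is no more expensive. Thus
$$S_k\le c(t_k)+2S_{k-1}.$$
By (12) and induction, $S_k\le\frac{33}{16}4^kc_0$.

**Part (i).** Pairs fixed after stage $k$ involve only units that were then free. So the $\rho_{t_k}$-cost of $M^K$ is at most $S_k$. For $t_k\le t\le t_{k-1}$, equations (11), (12) and Theorem 1 give
$$r(M^K,\Sigma_t)\le S_k\le\tfrac{33}4c(t)\le66\sqrt{15}\,r^*(\Sigma_t)<256\,r^*(\Sigma_t).$$

For $t\ge t_0$, we have $tK\preceq L+tK\preceq3tK$. Every balanced design is then within a factor of 3 of optimal, because $z^\top K^{-1}z$ does not depend on $z$.

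Finally, risk is linear in $\Sigma$, and $\int r^*(\Sigma_t)\,\nu(dt)\le r^*(\Sigma)$. Integrating proves (i).

**Part (ii).** We use the standard concave-majorant argument from interpolation theory. Put $h(\lambda)=\lambda f(\lambda)$, let $\lambda_j$ be the positive eigenvalues of $L$, and define
$$\tilde h(\lambda)=\min_jh(\lambda_j)(1+\lambda/\lambda_j).$$
Admissibility gives $h(\lambda)\le h(\lambda_j)\max(1,\lambda/\lambda_j)$. Hence $h\le\tilde h\le2h$ at every positive eigenvalue.

The function $\tilde h$ is positive, nondecreasing, concave and piecewise linear. It therefore has the form
$$\tilde h(\lambda)=a+a'\lambda+\sum_l a_l\min(\lambda,s_l),$$
with nonnegative coefficients and $s_l>0$. Put
$$F(\lambda)=\frac a\lambda+a'+\sum_l\frac{a_ls_l}{\lambda+s_l}.$$
Then $F\le\tilde h/\lambda\le2F$, so $f/2\le F\le2f$ at the positive eigenvalues.

Part (i) applies to $F(L)$, since the term $a'I$ adds the same amount to every risk. Passing from $F$ to $f$ costs a factor of 4. ∎

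### B.3 Proof of Corollary 1

Let $Z,Z'$ be independent draws from a design that minimizes $r_k$, with minimum $r_k^*$. Their difference is an integer contrast. By convexity of $W$ and Theorem 4,
$$E\,W(Z-\mathbf 1/k)\le E\,W(Z-Z')\le16\,E\,\mathcal E(Z-Z')=32r_k^* .$$
Fix a realization $Z$ with $W(Z-\mathbf 1/k)\le32r_k^*$. An optimal integer plan for $kZ-\mathbf 1$ assigns $k-1$ controls to each treated unit $j$. Together with $j$, they form a block $B_j$.

Use the vectors $x_i$ from Lemma 2, with block means $\bar x_j$. For the block design,
$$r_k=\sum_j\frac1k\sum_{i\in B_j}\|x_i-\bar x_j\|^2\le\sum_j\frac1k\sum_{i\in B_j}R_{ij}=W(Z-\mathbf 1/k)\le32r_k^*.\qquad∎$$

## C Proof of Theorem 3

Given a family of four-element sets, a *splitting* assigns signs to the elements so that each set sums to zero. Deciding whether a splitting exists is NP-complete (Guruswami, 2004). Charikar et al. (2011) used this problem to prove hardness results for discrepancy, and we start from it too.

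### C.1 Spectral models

Replace the instance by two disjoint copies of itself, with $n$ elements and $m$ sets in total. Let element $i$ lie in $d_i$ sets, and put $\Delta=4+\max_id_i$. Let $h\ge n$ be even.

The network has one node per element, a clique $Q_S$ for each set $S$, and one further clique $Q_0$. Each clique has $h$ nodes and unit weights. Join element $i$ to each node of $Q_S$ with weight $1/h$ whenever $i\in S$. Join it to each node of $Q_0$ with weight $(\Delta-d_i)/h$. The network is connected, every element has weighted degree $\Delta$, and $N=n+(m+1)h\le(m+2)h$.

**A splitting gives small risk.** Give the two copies opposite splittings, and balance the signs within each clique. The restriction of this allocation to the elements is an eigenvector of $L$ with eigenvalue $\Delta$. Its restriction to each clique is an eigenvector with eigenvalue at least $h$. Hence
$$r^*(L^{-\alpha})\le n\Delta^{-\alpha}+(m+1)h^{1-\alpha}\le n+m+1.\tag{13}$$

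**An unsplit set gives large risk.** Let $z\in\mathcal Z^b$ have $z(S)\ne0$ for some set $S$. Let $\psi$ equal 1 on $Q_S$, $1/\Delta$ on the four elements of $S$, and 0 elsewhere. Since $z(Q_S)$ is even and $|z(S)|\in\{2,4\}$,
$$|z^\top\psi|=|z(Q_S)+z(S)/\Delta|\ge2/\Delta .$$

The vector $L\psi$ vanishes on the elements and equals $4(1-1/\Delta)/h$ on $Q_S$. Its other entries lie in $[-4/h,0]$, and its entries sum to zero. Thus $\psi^\top L\psi\le4$ and $\|L\psi\|_2^2\le32/h$.

Put $\beta=\min(\alpha,2)$. Hölder's inequality in the eigenbasis gives
$$\psi^\top L^\beta\psi\le4^{2-\beta}(32/h)^{\beta-1}\le32h^{1-\beta}.$$
By Cauchy–Schwarz,
$$z^\top L^{-\beta}z\ge\frac{(z^\top\psi)^2}{\psi^\top L^\beta\psi}\ge\frac{h^{\beta-1}}{8\Delta^2}.$$
If $\alpha>2$, Jensen's inequality also gives $z^\top L^{-\alpha}z\ge N(z^\top L^{-2}z/N)^{\alpha/2}$. In either case,
$$z^\top L^{-\alpha}z\ge h^{\beta-1}\{8\Delta^2(m+2)\}^{-\max(1,\alpha/2)}.\tag{14}$$

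**Conclusion.** Since $\delta<\beta-1$, we can take $h=2(n+m)^s$, for a sufficiently large fixed integer $s$, so that the right side of (14) exceeds $2CN^\delta(n+m+1)$. The network still has polynomial size.

Suppose a design has the stated guarantee and a splitting exists. By (13), (14) and Markov's inequality, a draw from the design restricts to a splitting with probability at least $1/2$. A splitting can be verified in polynomial time, so NP = RP. This proves (i). ∎

### C.2 The normal-sum model

Create one node per element, and two nodes per set, each adjacent to the four elements of that set. Attach a new leaf to every one of these nodes.

If $Az=0$, the row of each leaf forces it to have the sign opposite to its neighbor's. The row of each set node then reads $z(S)=0$, so $z$ gives a splitting.

Conversely, start from a splitting. Give opposite signs to the two nodes of each set, and give each leaf the sign opposite to its neighbor's. This allocation is balanced and satisfies $Az=0$. The bias term of the normal-sum model is proportional to $\mathbf 1^\top Az$, so it vanishes too.

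Thus $r^*(\sigma^2A^2)=0$ exactly when a splitting exists. In that case, a design within any finite factor of the optimum outputs a splitting with probability one. Again NP = RP, which proves (ii). ∎
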